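\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\I{{\mathbb{I}}}
\def\cH{{\mathcal{H}}}
\def\cK{{\mathcal{K}}}
\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\topdim}{topdim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}
\title[Ranks of Multiplier Algebras]{Real and Stable Ranks of Multiplier Algebras of CCR C*-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a separable C*-algebra of topological dimension $d$ whose irreducible representations are finite dimensional. We prove that its multiplier algebra has real rank at most $d$ and topological stable rank at most $1+d/2$. This answers a question of L.~G.~Brown. The real rank estimate holds for every separable CCR algebra. We also characterize the $\sigma$-unital C*-algebras whose multiplier algebras have stable rank one.
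\end{abstract}

\maketitle

The topological stable rank of Rieffel \cite{rieffel} and the real rank of Brown and Pedersen \cite{bp1} both extend covering dimension from spaces to C*-algebras. A basic theorem on covering dimension says that a normal space has the same dimension as its Stone--\v{C}ech compactification. The noncommutative counterpart of this compactification is the multiplier algebra $M(A)$, so one would like to bound the ranks of $M(A)$ in terms of $A$. \\

This has turned out to be difficult. The compact operators have stable rank one, while their multiplier algebra has infinite stable rank. Even real rank zero is delicate. Lin \cite{lin} proved that $M(A)$ has real rank zero for every AF algebra $A$, whereas Thiel \cite{thiel} found a separable nuclear algebra of real rank zero and trivial K-theory whose multiplier algebra has real rank one. For the stable rank of $M(A)$, there is a positive result under special hypotheses in \cite[Corollary 3.10]{bp2}. \\

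In \cite{brown}, Brown computed both ranks for CCR algebras. In his closing remarks, he suggested that the higher ranks of $M(A)$ should be compared with the \emph{topological dimension} of $A$ rather than with the ranks of $A$. The first of the two questions he posed there asks whether
\[
\RR(M(A))\leq \topdim(A) \qquad\text{and}\qquad \tsr(M(A))\leq 1+\topdim(A)/2
\]
whenever $A$ is separable and all its irreducible representations are finite dimensional. The formulas for CCR algebras cannot be applied to $M(A)$, which already fails to be of type I for $A=\bigoplus_n M_n(\C)$. \\

The purpose of this paper is to prove both inequalities. For the stable rank, we obtain
\begin{mainthm}\label{thm:main_tsr}
If $A$ is a separable C*-algebra all of whose irreducible representations are finite dimensional, then
\[
\tsr(M(A))\leq \left\lfloor \frac{\topdim(A)}{2}\right\rfloor + 1.
\]
\end{mainthm}

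By general position, a column of multipliers can be perturbed so that it is injective in every irreducible representation. However, its polar part is then only a left multiplier (Example \ref{ex:left_multiplier}). We repair this by further perturbations which make its range complemented. The main step is a dimension count showing that there is always room to do so (Proposition \ref{prop:rank}). \\

For the real rank, the finiteness hypothesis can be dropped.
\begin{mainthm}\label{thm:main_rr}
If $A$ is a separable CCR C*-algebra, then
\[
\RR(M(A))\leq \topdim(A).
\]
\end{mainthm}

Brown's second question asks for a large class of stable C*-algebras with $\RR(M(A))\leq 1$, or at least $\RR(M(A))<\infty$. Theorem \ref{thm:main_rr} gives the weaker conclusion for all separable stable CCR algebras of finite topological dimension. In the proof, we attach to each self-adjoint multiplier a discontinuous ``sign'' of finite propagation. The construction adapts the use of polar decompositions in the proof by Friis and R{\o}rdam \cite{friis} of Lin's theorem on almost commuting matrices. A convexity argument, in the spirit of the construction of quasicentral approximate units \cite{arveson}, then replaces these signs by multipliers. \\

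In the lowest case, no type I assumption is needed and the answer is complete.
\begin{mainthm}\label{thm:main_one}
Let $A$ be a $\sigma$-unital C*-algebra. Then $\tsr(M(A))=1$ if and only if $\tsr(A)=1$ and every primitive quotient of $A$ is unital.
\end{mainthm}

In the last section, we show that the bounds in Theorems \ref{thm:main_tsr} and \ref{thm:main_rr} are attained in every dimension by algebras with $\tsr(A)\leq 2$ and $\RR(A)\leq 1$. We also determine when the multiplier algebra of a separable CCR algebra of finite topological dimension has finite stable rank.

\section{Preliminaries}

\subsection{Ranks and Topological Dimension}\label{subsec:ranks}

Let $B$ be a unital C*-algebra. We regard elements of $B^k$ as columns, and call $x\in B^k$ \emph{unimodular} if $x^{\ast}x$ is invertible. The \emph{topological stable rank} $\tsr(B)$ is the least $k\geq 1$ for which the unimodular columns are dense in $B^k$. The \emph{real rank} $\RR(B)$ is the least $d\geq 0$ for which the unimodular columns with self-adjoint entries are dense in $(B_{sa})^{d+1}$. For a non-unital algebra, one passes to the unitization. We use the following standard facts.
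\begin{enumerate}
\item Neither rank increases on passing to quotients or inductive limits, and the stable rank does not increase on passing to ideals \cite{rieffel,bp1}.
\item A unital algebra of stable rank one is finite, and $\tsr(B(H))=\infty$ if $H$ is infinite dimensional \cite{rieffel}.
\item If $X$ is a compact metric space of dimension $d$, then by \cite{rieffel,beggs}
\[
\tsr(C(X,M_n))=\left\lceil \frac{\lfloor d/2\rfloor}{n}\right\rceil+1,\qquad \RR(C(X,M_n))=\left\lceil \frac{d}{2n-1}\right\rceil.
\]
\item If $I$ is an ideal of a $\sigma$-unital algebra $A$, then $M(A)\to M(A/I)$ is surjective \cite[Proposition 6.8]{lance}.
\end{enumerate}

A C*-algebra $A$ is \emph{CCR} if its image in every irreducible representation consists of compact operators. For a separable CCR algebra, $\topdim(A)$ is the supremum of the covering dimensions of the locally closed Hausdorff subsets of its spectrum $\widehat{A}$ \cite{bp2}. The spectrum of a hereditary subalgebra is an open subset of $\widehat{A}$, so $\topdim$ does not increase on passing to hereditary subalgebras. \\

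Suppose that $C$ is separable and that all its irreducible representations are finite dimensional. Let $I_n$ be the intersection of the kernels of those of dimension at most $n$, with $I_0=C$. The set $X_n\subset \widehat{C}$ of representations of dimension $n$ is locally closed, Hausdorff, locally compact and second countable. Moreover, $I_{n-1}/I_n$ is the algebra of sections vanishing at infinity of a locally trivial $M_n$-bundle over $X_n$ \cite{fell}.

\begin{lemma}\label{lem:pieces}
Let $C$ be as above, and let $b_1,\ldots,b_r$ be positive matrices over $M(C)$. Then $\widehat{C}$ is a countable union of compact metrizable sets $K$ with $\dim K\leq \topdim(C)$, each contained in some $X_n$, such that the representations $\sigma\in K$ can be realized on $\C^n$ with the following properties.
\begin{enumerate}
\item For $m\in M(C)$ the map $\sigma\mapsto\sigma(m)$ is continuous on $K$, and the resulting homomorphism $C\to C(K,M_n)$ is surjective.
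\item The support projection of each $\sigma(b_l)$ has constant rank on $K$ and depends continuously on $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multipliers of $C$ act as multipliers of $I_{n-1}/I_n$, so they give continuous sections over $X_n$. The rank of $\sigma(b_l)$ is lower semicontinuous on $X_n$. Hence, the sets on which all these ranks are constant are locally closed, and therefore $\sigma$-compact. Cover them by countably many compact subsets over which the bundle is trivial. Property (1) follows from Tietze's theorem, and (2) holds because a continuous family of positive matrices of constant rank has continuous support projections.
\end{proof}

By subdividing the sets $K$, we may also assume that any finitely many vector bundles formed from these projections are trivial. The next lemma is a form of the classical general position argument \cite{hurewicz}, and is the only place where dimension enters.

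\begin{lemma}\label{lem:gp}
Let $K$ be a compact metric space with $\dim K\leq d$, let $E$ be a finite dimensional real vector space, and let $\Sigma\subset E$ be a closed semialgebraic set of codimension greater than $d$. Then the maps that avoid $\Sigma$ form a dense open subset of $C(K,E)$.
\end{lemma}
\begin{proof}
The set is clearly open. Using a partition of unity subordinate to a fine cover of order at most $d+1$, we may approximate any map by a map $f$ whose image lies in a finite union $P$ of simplices of dimension at most $d$. The semialgebraic set $\Sigma-P$ has dimension less than $\dim E$. So there are arbitrarily small $v\notin \Sigma-P$, and for these $f+v$ avoids $\Sigma$.
\end{proof}

We need two more ways of passing from irreducible representations to the algebra. For an ideal $J$ of $C$, write $q_J$ for the central projection in $C^{\ast\ast}$ with $J^{\ast\ast}=(1-q_J)C^{\ast\ast}$.

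\begin{lemma}\label{lem:countable}
Let $C$ be a separable C*-algebra, and let $J_1,J_2,\ldots$ be ideals such that every irreducible representation of $C$ vanishes on one of them. Then $\bigvee_l q_{J_l}=1$.
\end{lemma}
\begin{proof}
By Choquet's theorem, a state $\varphi$ is the barycentre of a measure $\nu$ on the pure states. Applying this to a sequential approximate unit of an ideal $J$ gives $\varphi(1-q_J)=\int \|\psi|_J\|\,d\nu(\psi)$. Take $J=J_1\cap\cdots\cap J_n$, for which $q_J=q_{J_1}\vee\cdots\vee q_{J_n}$. The integrand vanishes at each $\psi$ for large $n$, so the integral tends to zero.
\end{proof}

\begin{lemma}\label{lem:polar}
Let $x\in M(A)^k$ be such that $\sigma(x):H_{\sigma}\to H_{\sigma}^k$ is bounded below for each irreducible representation $\sigma$ of $A$. Then $|x|A$ is dense in $A$, and $V(|x|a):=xa$ defines an isometric module map $V:A\to A^k$.

Suppose, in addition, that there is a set $W\subset A^k$ with $x^{\ast}W=0$ such that $\sigma(x)H_{\sigma}$ and $\sigma(W)H_{\sigma}$ span $H_{\sigma}^k$ for every $\sigma$. Then $V\in M(A)^k$, and $x$ is a limit of unimodular columns.
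\end{lemma}
\begin{proof}
A proper closed right ideal is annihilated by a pure state. Applying this in $M_k(A)$, we see that a closed submodule $F\subset A^k$ equals $A^k$ as soon as $\sigma(F)H_{\sigma}$ spans a dense subspace of $H_{\sigma}^k$ for every $\sigma$. This gives the first assertion. Under the additional hypothesis, it also gives the orthogonal decomposition $A^k=\overline{xA}\oplus\overline{\operatorname{span}}\,WA$. An isometry with orthogonally complemented range is adjointable, so $V\in M(A)^k$. Now $x+\epsilon V=V(|x|+\epsilon)$ is unimodular for every $\epsilon>0$.
\end{proof}

\subsection{Notational Conventions}

Ideals are closed and two-sided. The letter $\sigma$ denotes an irreducible representation, extended to matrices over the multiplier algebra. A column $x$ is \emph{pointwise injective} if every $\sigma(x)$ is injective. We write $\Tr$ for the unnormalized trace, $\re(y)=(y+y^{\ast})/2$, $\I=[0,1]$, and $\cK$ for the compact operators. \\

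An approximate unit $(e_j)_{j\geq 1}$ of positive contractions is \emph{nested} if $e_{j+1}e_j=e_j$ for all $j$. Every $\sigma$-unital algebra has one, and its commutators with finitely many given multipliers can be made to tend to zero as fast as we wish \cite{arveson}. If $\sigma(A)$ is unital, then $\sigma(e_j)$ is eventually invertible, and so $\sigma(e_j)=1$ for all large $j$.

\section{Stable Rank of Multiplier Algebras}

\subsection{Stable Rank One}

When $k=1$, Lemma \ref{lem:polar} can be used with $W=\emptyset$. This accounts for one half of Theorem \ref{thm:main_one}. The other half uses the scaling elements of Blackadar and Cuntz \cite{blackadar}, through the following observation.

\begin{lemma}\label{lem:scaling}
Let $s$ be a contraction in a finite unital C*-algebra with $(s^{\ast}s)(ss^{\ast})=ss^{\ast}$. Then $s^{\ast}s=ss^{\ast}$.
\end{lemma}
\begin{proof}
Put $h=(1-s^{\ast}s)^{1/2}$. Then $hs=0$, so $s+h$ is an isometry, and hence a unitary. Thus $ss^{\ast}-s^{\ast}s+sh+hs^{\ast}=0$. Multiplying by $h$ on both sides gives $h^2s^{\ast}s=0$. Therefore $sh=0$, and the result follows.
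\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_one}]
Suppose that $\tsr(A)=1$ and that all primitive quotients are unital. Fix a nested approximate unit $(e_n)$, and let $J_n$ be the intersection of the kernels of those $\sigma$ with $\sigma(e_n)=1$. Then $A/J_n$ is unital and has stable rank one. The map $M(A)\to A/J_n$ is open, so the multipliers whose image in $A/J_n$ is invertible form a dense open set. By Baire's theorem, a dense set of multipliers $x$ have this property for every $n$. For such an $x$, each $\sigma(x)$ is invertible. Lemma \ref{lem:polar} now shows that $\tsr(M(A))=1$. \\

Conversely, suppose that $\tsr(M(A))=1$. Then $\tsr(A)=1$. Assume that $B$ is a non-unital primitive quotient of $A$. Both $M(B)$ and $M(B)/B$ are quotients of $M(A)$, so they are finite. Choose a nested approximate unit $(e_n)$ of $B$. Since $B$ is not unital, there are $m_1<m_2<\cdots$ with $m_{n+1}\geq m_n+2$ and $b_n:=e_{m_n+1}-e_{m_n}\neq 0$. The $b_n$ are mutually orthogonal.

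Put $c_1=b_1$. Given a non-zero positive $c_n\in\overline{b_nBb_n}$, use the primeness of $B$ to choose $y\in \overline{b_{n+1}Bc_n}$ of norm one. Let $v_n=yf(|y|)$, where $f(r)=\min\{2,1/r\}$, and let $c_{n+1}=(|y^{\ast}|-\frac12)_+$. Then $\|v_n\|=1$, $v_n^{\ast}v_n\in\overline{c_nBc_n}$, and $v_nv_n^{\ast}c_{n+1}=c_{n+1}$. Hence,
\begin{equation}\label{eqn:chain}
(v_nv_n^{\ast})(v_{n+1}^{\ast}v_{n+1})=v_{n+1}^{\ast}v_{n+1}.
\end{equation}
The series $s=\sum_n v_n^{\ast}$ converges strictly, and its image in $M(B)/B$ satisfies the hypothesis of Lemma \ref{lem:scaling}. So $s^{\ast}s-ss^{\ast}\in B$, which means that $\|v_nv_n^{\ast}-v_{n+1}^{\ast}v_{n+1}\|\to 0$.

Together with Equation \ref{eqn:chain}, this shows that for $n\geq n_0$ the non-zero spectrum of $v_n^{\ast}v_n$ lies in $(\frac12,1]$, and that $v_nv_n^{\ast}$ and $v_{n+1}^{\ast}v_{n+1}$ have the same support projection. Thus, the polar parts $w_n$ of the $v_n$ lie in $B$ and satisfy $w_nw_n^{\ast}=w_{n+1}^{\ast}w_{n+1}$. The partial isometry $w=\sum_{n\geq n_0}w_n\in M(B)$ then has $ww^{\ast}<w^{\ast}w$, which contradicts the finiteness of $M(B)$.
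\end{proof}

\subsection{Higher Stable Rank}

Throughout this subsection, $A$ is separable and all its irreducible representations are finite dimensional. For $k\geq 2$, the second hypothesis of Lemma \ref{lem:polar} is no longer automatic.

\begin{ex}\label{ex:left_multiplier}
Let $A$ be the algebra of sequences in $M_2$ that converge to a multiple of the matrix unit $f_{11}$. The column $x\in A^2$ whose $j$-th term has entries $f_{11}$ and $f_{12}/j$ is pointwise injective. Its polar part has entries $f_{11}$ and $f_{12}$ for every $j$, and the constant sequence $f_{12}$ is not a multiplier of $A$.
\end{ex}

We will create the set $W$ in stages, by cutting $x$ down on parts of its approximate cokernel. Such a cut may destroy pointwise injectivity. The next lemma restores it, provided that enough rows are left.

\begin{lemma}\label{lem:injective}
Suppose that $\topdim(A)<2k$. Let $p\in M_k(A)$ be a positive contraction, and let $x\in(1-p)M(A)^k$. Assume that there is $\delta>0$ such that every $\sigma$ satisfies
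\[
|\sigma(x)|\geq\delta\qquad\text{or}\qquad \rank(1-\sigma(p))\geq \dim\sigma+k-1.
\]
Then there are arbitrarily small $y\in Y:=\overline{(1-p)A^k}$ such that $x+y$ is pointwise injective.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:pieces} to $1-p$. Let $K\subset X_N$ be one of the resulting sets, and let $F$ be the range bundle of $1-\sigma(p)$ over $K$. We may assume that $F$ is trivial, say of rank $r$. Restriction to $K$ maps $Y$ onto the space of all continuous sections of $\operatorname{Hom}(\C^N,F)$, and $x$ restricts to such a section.

The non-injective maps in $\operatorname{Hom}(\C^N,\C^r)$ form an algebraic set of real codimension $2(r-N+1)$ when $r\geq N$. If $r\geq N+k-1$, this is at least $2k$. By Lemma \ref{lem:gp} and the open mapping theorem, the $y\in Y$ for which $x+y$ is injective over $K$ then form a dense open set. By Baire's theorem, there are arbitrarily small $y$ that work for all such $K$ at once. Over the remaining sets we have $|\sigma(x)|\geq\delta$, so it suffices to take $\|y\|<\delta$.
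\end{proof}

The following estimate guarantees that enough rows are always left.

\begin{prop}\label{prop:rank}
Let $k\geq 2$, let $x\in M(A)^k$ be pointwise injective, and let $E\in M_k(A)$ be a positive contraction. Put $b=1-E+xx^{\ast}$. Then there are $\delta,\beta>0$ with the following property. If $\sigma$ has dimension $N$ and $|\sigma(x)|$ has an eigenvalue in $[0,\delta]$, then the spectral subspace $Z$ of $\sigma(b)$ for the interval $[0,\beta]$ satisfies
\[
\dim Z\leq (k-1)(N-1).
\]
\end{prop}
\begin{proof}
Let $V\in (A^{\ast\ast})^k$ be the polar part of $x$, with entries $V_1,\ldots,V_k$. By Lemma \ref{lem:polar}, $V^{\ast}V=1$ and $V_sA\subset A$. Hence,
\[
\Gamma(c):=\sum_{s=1}^k V_scV_s^{\ast}
\]
defines a bounded positive map $\Gamma:A\to A$. Put $\lambda=2/3$. We first claim that $\operatorname{id}-\lambda\Gamma$ has dense range.

In an irreducible representation of dimension $N$, the map $\Gamma$ is positive and preserves the trace, so all its powers have norm at most $N$. Therefore $\|\Gamma^r(c)+I_n\|\leq n\|c\|$ for all $r$, $n$ and $c\in A$. Suppose that $\mu\in A^{\ast}$ satisfies $\mu=\lambda\,\mu\circ\Gamma$. Since $q_{I_n}$ is central, the functional $\mu_n=\mu(q_{I_n}\,\cdot\,)$ satisfies the same equation, and it factors through $A/I_n$. So $\|\mu_n\|\leq \lambda^rn\|\mu\|$ for all $r$, and $\mu_n=0$. By Lemma \ref{lem:countable}, $\mu=0$. This proves the claim. \\

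Let $a\in A$ be the sum of the diagonal entries of $E$, and put $\eta=1/40$. Choose a self-adjoint $c\in A$ with
\[
\|a-(c-\lambda\Gamma(c))\|\leq\eta.
\]
Since $|x|A$ is dense in $A$, there is $\delta>0$ such that, for every $\sigma$, the spectral projection $R$ of $|\sigma(x)|$ for $[0,\delta]$ satisfies $\|R\sigma(c)\|\leq\eta$. Choose $\beta>0$ so that $\theta:=\sqrt{\beta}(1+1/\delta)$ satisfies $\theta^2\leq 1/(40k)$. \\

Now fix $\sigma$ of dimension $N$ with $\kappa:=\rank R\geq 1$, and suppress $\sigma$ from the notation. Put $u=V(1-R)$ and $Q=1-uu^{\ast}$. Then $Q$ is the spectral projection of $xx^{\ast}$ for $[0,\delta^2]$, and it has rank $(k-1)N+\kappa$. For $\chi\in M_N$, write $\chi^{(k)}$ for its diagonal copy in $M_k(M_N)$. The map $\chi\mapsto R+\lambda u^{\ast}\chi^{(k)}u$ is a strict contraction that preserves the set $\{0\leq\chi\leq 1\}$. So it has a fixed point
\[
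\chi=R+\lambda u^{\ast}\chi^{(k)}u,\qquad 0\leq\chi\leq 1.
\]
Put $T=\Tr(\chi)$, so that $T\geq\kappa\geq 1$. Then
\begin{equation}\label{eqn:coker}
\Tr(\chi^{(k)}Q)=kT-\frac{T-\kappa}{\lambda}\geq \left(k-\frac32\right)T+\kappa.
\end{equation}

Next, we show that $\chi$ gives little weight to $E$. Put $Y=V^{\ast}\chi^{(k)}V$. Then $0\leq Y\leq 1$ and $\chi=R+\lambda(1-R)Y(1-R)$, so
\[
\Tr\big(\chi(c-\lambda\Gamma(c))\big)=\Tr\big((\chi-\lambda Y)c\big)=\Tr(Rc)-\lambda\Tr\big(Y(Rc+(1-R)cR)\big).
\]
The operators $Rc$ and $cR$ have trace norm at most $\kappa\eta$. Therefore,
\begin{equation}\label{eqn:near}
\Tr(\chi^{(k)}E)=\Tr(\chi a)\leq \eta T+3\kappa\eta\leq \frac{T}{10}.
\end{equation}

A unit vector $\zeta\in Z$ satisfies $\|(1-E)\zeta\|\leq\sqrt{\beta}$ and $\|(1-Q)\zeta\|\leq\|x^{\ast}\zeta\|/\delta\leq\sqrt{\beta}/\delta$. Hence, $\|Q\zeta\|\geq 1/2$ and $\|(1-E)Q\zeta\|\leq\theta$. So the projection $P$ onto $QZ$ has rank $\dim Z$, and satisfies $P\leq Q$ and $\|(1-E)P\|\leq 2\theta$. It follows that
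\[
P\leq 2EPE+2(1-E)P(1-E)\leq 2E+8\theta^2.
\]
By Equation \ref{eqn:near}, $\Tr(\chi^{(k)}P)\leq T/5+8\theta^2kT\leq 2T/5$. Combining this with Equation \ref{eqn:coker}, and using $k\geq 2$ and $T\geq 1$, we get
\[
(k-1)N+\kappa-\dim Z=\Tr(Q-P)\geq\Tr\big(\chi^{(k)}(Q-P)\big)\geq \kappa+k-\frac{19}{10}.
\]
Since $\dim Z$ is an integer, $\dim Z\leq (k-1)N-(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_tsr}]
We may assume that $\topdim(A)$ is finite. Put $k=\lfloor\topdim(A)/2\rfloor+1$. By Lemma \ref{lem:injective} with $p=0$, the pointwise injective columns are dense in $M(A)^k$. If $k=1$, then injective means invertible in each $\sigma$, and Lemma \ref{lem:polar} completes the proof. So assume that $k\geq 2$, and let $x_0$ be pointwise injective. We show that $x_0$ is a limit of unimodular columns. \\

Fix a nested approximate unit $(e_n)$, and put $p_0=w_0=0$. We construct pointwise injective columns $x_n\in M(A)^k$, positive elements $w_n\in M_k(A)$, and positive contractions $p_n\in M_k(A)$ such that, for all $n\geq 1$,
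\begin{enumerate}[(a)]
\item $p_nw_n=w_n$ and $x_n^{\ast}w_n=0$;
\item $w_{n-1}\in w_nM_k(A)$;
\item $\rank\sigma(w_n)\geq (k-1)\dim\sigma$ whenever $\sigma(e_n)=1$;
\item $\|x_n-x_{n-1}\|\leq\epsilon_n$, where $\epsilon_n>0$ may be prescribed after $x_{n-1}$ is known.
\end{enumerate}
Suppose that stage $n-1$ is complete, and write $x=x_{n-1}$. Put
\[
E=1-(1-p_{n-1})(1-e_n^{(k)})(1-p_{n-1}).
\]
This is a positive contraction in $M_k(A)$ with $Ew_{n-1}=w_{n-1}$, and $\sigma(E)=1$ whenever $\sigma(e_n)=1$. Let $b,\delta,\beta$ be as in Proposition \ref{prop:rank}. Decreasing $\beta$, we may assume that $\sqrt{\beta}\leq\frac12\min\{1,\delta,\epsilon_n\}$. Let $f:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\beta/2]$ and to $0$ on $[\beta,\infty)$, and put
\[
p_n=f(b),\qquad w_n=(\beta/2-b)_+,\qquad x'=(1-p_n)x.
\]
Since $b\geq 1$ modulo $M_k(A)$, both $p_n$ and $w_n$ lie in $M_k(A)$. Clearly $p_nw_n=w_n$. As $bw_{n-1}=0$, we have $w_nw_{n-1}=(\beta/2)w_{n-1}$, which gives (b). If $\sigma(e_n)=1$, then $\sigma(b)=\sigma(xx^{\ast})$ has a kernel of dimension $(k-1)\dim\sigma$, which gives (c). Also, $\|x'-x\|^2\leq\|p_nbp_n\|\leq\beta$.

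Let $\sigma$ have dimension $N$. If $|\sigma(x)|\geq\delta$, then $|\sigma(x')|\geq\delta/2$. Otherwise, Proposition \ref{prop:rank} gives
\[
\rank(1-\sigma(p_n))\geq kN-(k-1)(N-1)=N+k-1.
\]
By Lemma \ref{lem:injective}, there is $y\in\overline{(1-p_n)A^k}$ with $\|y\|\leq\epsilon_n/2$ such that $x_n:=x'+y$ is pointwise injective. Now (a) and (d) hold, and the induction is complete. \\

Since $|x_n|A$ is dense in $A$, there is a row $z_n$ over $A$ with $\|e_n-z_nx_n\|<1/2$. We choose the numbers $\epsilon_n$ so that $\sum_n\epsilon_n$ is as small as we wish, and so that $\|z_n\|\sum_{m>n}\epsilon_m<1/2$ for each $n\geq 1$. Then $x_{\infty}=\lim_n x_n$ is close to $x_0$, and $\|e_n-z_nx_{\infty}\|<1$ for all $n\geq 1$. Every $\sigma$ has $\sigma(e_n)=1$ for some $n$, so $x_{\infty}$ is pointwise injective. By (a) and (b), $x_{\infty}^{\ast}w_n=0$ for all $n$. By (c), the ranges of $\sigma(x_{\infty})$ and $\sigma(w_n)$ span $H_{\sigma}^k$ for large $n$. Lemma \ref{lem:polar}, with $W$ the set of columns of the $w_n$, shows that $x_{\infty}$ is a limit of unimodular columns.
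\end{proof}

\section{Real Rank of Multiplier Algebras}

A column with self-adjoint entries does not have a polar part of the same kind, so the method above does not apply to the real rank. Instead, given self-adjoint multipliers $x_0,\ldots,x_d$, we construct Hilbert space operators $S_{\alpha}$ that behave like the signs of the $x_{\alpha}$. We then look for bounded multipliers $y_{\alpha}$ such that $\sum_{\alpha}\re(y_{\alpha}S_{\alpha})$ is bounded below by a positive constant. This condition is linear in the $y_{\alpha}$, so local solutions can be patched together.

\subsection{A Sign of Finite Propagation}\label{subsec:sign}

Let $t$ be a positive self-adjoint operator, possibly unbounded, on a Hilbert space $\cH$. We say that a bounded operator $y$ \emph{lives on} an interval $I$ if $y=1_I(t)\,y\,1_I(t)$. For $j\in\Z$, put
\[
e_j=\min\{1,\max\{0,j-t\}\},\qquad g_j=e_{j+1}-e_{j-1}.
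\]
As a function of $t$, the element $g_j$ is non-zero precisely on $(j-2,j+1)$, and it equals $1$ on $[j-1,j]$. Let $x$ be a self-adjoint contraction, let $c_j$ be operators living on $(j-2,j+1)$, and put
\begin{equation}\label{eqn:z}
z_j=g_jxg_j+c_j+i(1-2e_j).
\end{equation}
Then $z_j$ acts as $-i$ where $t\leq j-2$ and as $i$ where $t\geq j+1$, and these subspaces reduce $z_j$. Suppose that we are given unitaries $u_j$ with $z_j=u_j|z_j|$. Then $u_ju_{j+1}^{\ast}-1$ lives on $(j-2,j+2)$, and so does the self-adjoint contraction
\[
S^j:=\frac{1}{\pi}\Arg(u_ju_{j+1}^{\ast}),
\]
where $\Arg$ takes values in $(-\pi,\pi]$. In particular, $S^j=0$ for $j\leq -2$. Grouping the indices modulo $4$, we see that
\[
S:=\sum_{j\in\Z}S^j
\]
converges strongly, and that $S$ and its partial sums have norm at most $4$.

\begin{lemma}\label{lem:sign}
For every $\eta>0$ there is $\delta>0$, depending only on $\eta$, with the following property. If $j\in\Z$, and if $\|[x,e_l]\|\leq\delta$ and $\|c_l\|\leq\delta$ whenever $|l-j|\leq 7$, then
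\[
\|(S^2-1)(e_{j+1}-e_j)\|\leq\eta\qquad\text{and}\qquad\|(xS-|x|)(e_{j+1}-e_j)\|\leq\eta.
\]
\end{lemma}
\begin{proof}
Since $e_{j+1}-e_j$ lives on $(j-1,j+1)$, we may replace $S$ in both expressions by $S':=\sum_{|l-j|\leq 5}S^l$. Suppose that the lemma fails. Take a sequence of counterexamples with $\delta\to 0$, shift the indices so that $j=0$, and pass to the quotient $\prod B(\cH_{\nu})/\bigoplus B(\cH_{\nu})$, faithfully represented on a Hilbert space.

There, the elements $e_l$ with $|l|\leq 7$ are given by the same formulas as before in terms of the bounded self-adjoint element $t=-8+\sum_{|l|\leq 7}(1-e_l)$, which commutes with $x$. Moreover, the $u_l$ are unitaries and the $S^l$ are self-adjoint contractions, with
\[
z_l=g_l^2x+i(1-2e_l)=u_l|z_l|,\qquad \exp(i\pi S^l)=L_l:=u_lu_{l+1}^{\ast}.
\]
To reach a contradiction, it suffices to show that $(S')^2-1$ and $xS'-|x|$ vanish on the spectral subspace $\{|t|\leq 1\}$. \\

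The operator $z_l$ is normal, and its kernel is the joint eigenspace $\{x=0,\ t=l-\frac12\}$. This kernel reduces $u_l$, and $u_l=z_l/|z_l|$ on its complement. The kernels are mutually orthogonal, and $x$ and $t$ are scalar on each of them. Hence, $x$, $t$ and all the $u_l$ commute, and we may treat them as functions. There are three cases.
\begin{enumerate}
\item Suppose that $x\neq 0$. Write $u_l=\exp(i\theta_l)$, with $\theta_l\in[-\pi/2,\pi/2]$ if $x>0$, and $\theta_l\in[\pi/2,3\pi/2]$ if $x<0$. If $z_l$ and $z_{l+1}$ are both purely imaginary, then $t\notin(l-2,l+2)$, and they are equal. So $|\theta_l-\theta_{l+1}|<\pi$, and $\Arg L_l=\theta_l-\theta_{l+1}$. For $|t|\leq 1$ we have $u_{-5}=i$ and $u_6=-i$, so the sum of the $\Arg L_l$ telescopes to $\pi\operatorname{sign}(x)$.
\item Suppose that $x=0$ and that no $z_l$ vanishes. Then $L_l=-1$ if $|t-l|<\frac12$, and $L_l=1$ otherwise.
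\item Suppose that $x=0$ and $t=l-\frac12$. Then $L_{l-1}=i\overline{u_l}$ and $L_l=iu_l$, and all the other $L_{l'}$ equal $1$. Since $L_{l-1}L_l=-1$, either one of these two is $-1$ and the other is $1$, or neither is $-1$ and $\Arg L_{l-1}+\Arg L_l=\pm\pi$.
\end{enumerate}
Let $N_l=\ker(L_l+1)$. This subspace reduces $S^l$. On $N_l$ the operator $S^l$ is a symmetry, and on $N_l^{\perp}$ it equals $\Arg(L_l)/\pi$. By the list above, on $N_l$ we have $x=0$ and $L_{l'}=1$ for $l'\neq l$. So the $N_l$ are mutually orthogonal and reduce $S'$, and on each of them $(S')^2=1$ and $xS'=0=|x|$.

On the complement of the $N_l$, we have $S'=\sum_l\Arg(L_l)/\pi$. By (1) and (3), the same two identities hold there wherever $|t|\leq 1$. Since each $N_l$ reduces $t$, the proof is complete.
\end{proof}

\subsection{Passing to Multipliers}

Let $A$ be a separable CCR algebra with $d=\topdim(A)<\infty$, and let $x_0,\ldots,x_d\in M(A)$ be self-adjoint contractions. Let $\cH=\bigoplus_{\sigma\in\widehat{A}}H_{\sigma}$, so that $M(A)\subset B(\cH)$. Given a nested approximate unit $(e_j)_{j\geq 1}$, put $e_j=0$ for $j\leq 0$ and $t=\sum_{j\geq 1}(1-e_j)$. Then the $e_j$ are the functions of $t$ considered in Subsection \ref{subsec:sign}, and $f(t)\in A$ for every continuous $f$ of compact support. In each $H_{\sigma}$, the spectral subspaces of $t$ for bounded intervals are finite dimensional, because each $\sigma(e_j)$ is compact. \\

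For $0\leq\alpha\leq d$ and $c_{\alpha,j}\in\overline{g_jAg_j}$, define $z_{\alpha,j}\in M(A)$ by Equation \ref{eqn:z} with $x=x_{\alpha}$. Each $z_{\alpha,j}$ is block diagonal with finite dimensional blocks, apart from summands on which it is $\pm i$. So we may choose unitaries $u_{\alpha,j}\in B(\cH)$ with $z_{\alpha,j}=u_{\alpha,j}|z_{\alpha,j}|$. We obtain operators $S_{\alpha}^j$ and $S_{\alpha}$ as before. \\

For $m\geq 1$, put $A_m=\overline{e_mAe_m}$ and $B_m=\C 1+A_m$. The irreducible representations of $A_m$ are finite dimensional, $\topdim(A_m)\leq d$, and $z_{\alpha,j}\in i1+A_m$ for $j\leq m-1$. We call an irreducible representation $\sigma$ of $B_m$ \emph{$\alpha$-regular} if the matrices $\sigma(z_{\alpha,j})$, $j\leq m-1$, are invertible, and their polar parts $v_j$ are such that $v_j+v_{j+1}$ is invertible for $j\leq m-2$.

\begin{lemma}\label{lem:regular}
Given numbers $\delta_j>0$, we can choose the $c_{\alpha,j}$ with $\|c_{\alpha,j}\|\leq\delta_j$ so that, for every $m$, every irreducible representation of $B_m$ is $\alpha$-regular for some $\alpha$.
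\end{lemma}
\begin{proof}
A character that vanishes on $A_m$ sends each $z_{\alpha,j}$ to $i$, so it is regular. Apply Lemma \ref{lem:pieces} to $A_m$ and the elements $e_l$ and $1-e_l$, $l\leq m$, and let $K$ be one of the resulting sets. The support projections of these elements commute, so we may assume that they are constant over $K$. In particular, the range $G_j$ of $\sigma(g_j)$ is constant for $0\leq j\leq m-1$. Put
\[
F=\prod_{j=0}^{m-1}\operatorname{End}(G_j).
\]
Restricting the $\sigma(z_{\alpha,j})$ to the $G_j$ defines an affine surjection from $\prod_{\alpha}\prod_{j=0}^{m-1}\overline{g_jAg_j}$ onto $C(K,F^{d+1})$.

A representation fails to be $\alpha$-regular precisely when its $\alpha$-th coordinate lies in a certain closed semialgebraic set $\Sigma\subset F$. This set has empty interior. Indeed, $\prod_{j=-1}^{m-2}\det(v_j+v_{j+1})$ is real analytic on the connected dense set $\prod_jGL(G_j)$. It is non-zero at the identity, because $v_j$ and $v_{j+1}$ then commute, have eigenvalues in $\{1,i,-i\}$, and agree off $G_j+G_{j+1}$.

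Thus, $\Sigma^{d+1}$ has codimension at least $d+1$. By Lemma \ref{lem:gp} and the open mapping theorem, the conclusion holds over $K$ for a dense open set of choices of the finitely many $c_{\alpha,j}$ involved. There are countably many pairs $(m,K)$, so Baire's theorem, applied to the product of the closed $\delta_j$-balls, completes the proof.
\end{proof}

The operators $S_{\alpha}$ need not be multipliers. However, regularity makes them continuous enough to solve the following local problem.

\begin{prop}\label{prop:local}
Suppose that the $c_{\alpha,j}$ are as in Lemma \ref{lem:regular}, and that $S_{\alpha}^2\geq\frac12$ for all $\alpha$. Let $\zeta=f(t)$, where $f$ is real, continuous and of compact support, and let $\gamma>0$. Then there are self-adjoint $y_0,\ldots,y_d\in M(A)$ of norm at most $4$ such that
\[
\sum_{\alpha=0}^d\zeta\re(y_{\alpha}S_{\alpha})\zeta\geq\frac12\zeta^2-\gamma.
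\]
\end{prop}
\begin{proof}
Choose $m\geq 1$ so that $f$ vanishes on $[m-3,\infty)$, and put $B=B_m$. Then $\zeta\in B$, and $S_{\alpha}\zeta=T_{\alpha}\zeta$, where $T_{\alpha}=\sum_{j\leq m-2}S_{\alpha}^j$. \\

For $0<\kappa<1$, consider the $\alpha$-regular representations of $B$ in which all the inverses appearing in the definition of regularity have norm at most $1/\kappa$. Let $J=J_{\alpha,\kappa}$ be the intersection of their kernels. Let $\mathfrak{J}$ be the hereditary subalgebra of $B(\cH)$ generated by $J$. Then $D=B+\mathfrak{J}$ is a C*-algebra containing $\mathfrak{J}$ as an ideal, and $D/\mathfrak{J}=B/J$. We claim that $T_{\alpha}\in D$.

Write $z=z_{\alpha,j}$ and $u=u_{\alpha,j}$, where $j\leq m-1$, and put $r(s)=(1-s/\kappa)_+$. Both $r(|z|)$ and $r(|z^{\ast}|)$ lie in $J$, and
\[
u-z\max\{|z|,\kappa\}^{-1}=u\,r(|z|)=r(|z^{\ast}|)^{1/2}\,u\,r(|z|)^{1/2}\in\mathfrak{J}.
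\]
So $u\in D$, and its image in $B/J$ is the polar part of the image of $z$. For $j\leq m-2$, the image of $L=u_{\alpha,j}u_{\alpha,j+1}^{\ast}$ therefore has spectrum at distance at least $\kappa$ from $-1$. Choose a continuous real function $h$ on the circle which agrees with $\Arg/\pi$ at distance at least $\kappa/2$ from $-1$. Choose another one, $h'$, which equals $1$ within distance $\kappa/2$ of $-1$ and vanishes at distance at least $\kappa$. Then $h'(L)\in\mathfrak{J}$, so
\[
S_{\alpha}^j-h(L)=h'(L)\big(S_{\alpha}^j-h(L)\big)h'(L)\in\mathfrak{J}.
\]
This proves the claim. \\

Choose a self-adjoint $s_{\alpha}\in B$ of norm at most $4$ with $T_{\alpha}-s_{\alpha}\in\mathfrak{J}$. Since $\zeta T_{\alpha}^2\zeta=\zeta S_{\alpha}^2\zeta\geq\frac12\zeta^2$, we have, with $q_{\alpha}=q_{J_{\alpha,\kappa}}\in B^{\ast\ast}$,
\begin{equation}\label{eqn:quotient}
q_{\alpha}\,\zeta s_{\alpha}^2\zeta\geq\tfrac12\, q_{\alpha}\,\zeta^2.
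\end{equation}
Let $1-f_{\alpha,n}$, $n\geq 1$, be an approximate unit for $J_{\alpha,\kappa}$. Then $\|f_{\alpha,n}(T_{\alpha}-s_{\alpha})\|\to 0$, and $f_{\alpha,n}\to q_{\alpha}$ strongly in $B^{\ast\ast}$.

Let $\mathcal{C}$ be the set of all self-adjoint $a\in B$ such that $a\leq\sum_{\alpha}\zeta\re(y_{\alpha}T_{\alpha})\zeta$ for some self-adjoint $y_{\alpha}\in B$ of norm at most $4$. This set is convex. Taking $y_{\alpha}=f_{\alpha,n}s_{\alpha}f_{\alpha,n}$, we see that for large $n$ it contains
\[
a_n:=\sum_{\alpha}\zeta\re(f_{\alpha,n}s_{\alpha}f_{\alpha,n}s_{\alpha})\zeta-\frac{\gamma}{2}.
\]
If $\varphi$ is a state on $B$, then Equation \ref{eqn:quotient} gives
\[
\lim_n\varphi(a_n)=\sum_{\alpha}\varphi(q_{\alpha}\zeta s_{\alpha}^2\zeta)-\frac{\gamma}{2}\geq\frac12\,\varphi\big((q_0\vee\cdots\vee q_d)\zeta^2\big)-\frac{\gamma}{2}.
\]
By Lemmas \ref{lem:regular} and \ref{lem:countable}, $q_0\vee\cdots\vee q_d$ increases to $1$ as $\kappa\to 0$. So every state is strictly positive at some point of the convex set $\mathcal{C}-\frac12\zeta^2+\gamma$. By the Hahn--Banach theorem, this set meets the open cone of positive invertible elements. As $T_{\alpha}\zeta=S_{\alpha}\zeta$, the result follows.
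\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_rr}]
We may assume that $d=\topdim(A)<\infty$. Let $x_0,\ldots,x_d\in M(A)$ be self-adjoint contractions, let $0<\epsilon<1$, and put $\eta=\epsilon/(8(d+1))$. Apply Lemma \ref{lem:sign} with $2^{-j-1}\eta$ for each $j\geq 0$. Each index $l$ is involved in only finitely many of these applications. So we obtain numbers $\delta_l>0$ such that the conditions $\|[x_{\alpha},e_l]\|\leq\delta_l$ and $\|c_{\alpha,l}\|\leq\delta_l$ imply all the conclusions at once.

Choose a nested approximate unit satisfying the first condition, and then choose the $c_{\alpha,l}$ by Lemma \ref{lem:regular}. Since $\sum_{j\geq 0}(e_{j+1}-e_j)=1$ strongly, we have
\begin{equation}\label{eqn:sign}
\|S_{\alpha}^2-1\|\leq\eta\qquad\text{and}\qquad\|x_{\alpha}S_{\alpha}-|x_{\alpha}|\|\leq\eta.
\end{equation}

Put $R=2048(d+1)$. For $n\geq 0$, let $\zeta_n$ be the function of $t$ which equals $\cos(\pi(t-nR)/(2R))$ for $|t-nR|\leq R$ and vanishes elsewhere. Then $\sum_n\zeta_n^2=1$. Apply Proposition \ref{prop:local} to $\zeta_n$ with $\gamma=2^{-n-4}$ to obtain multipliers $y_{\alpha,n}$. The series
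\[
y_{\alpha}:=\sum_{n\geq 0}\zeta_ny_{\alpha,n}\zeta_n
\]
converges strictly to a self-adjoint multiplier of norm at most $4$.

The function defining $\zeta_n$ has Lipschitz constant at most $2/R$. So $[\zeta_n,S_{\alpha}^j]$, which lives on $(j-2,j+2)$, has norm at most $8/R$. Hence, $C_n:=[\zeta_n,S_{\alpha}]$ has norm at most $32/R$. It lives on the interval $((n-1)R-4,(n+1)R+4)$, and these intervals are disjoint for distinct $n$ in the same class modulo $3$. Therefore,
\[
\Big\|y_{\alpha}S_{\alpha}-\sum_n\zeta_ny_{\alpha,n}S_{\alpha}\zeta_n\Big\|=\Big\|\sum_n\zeta_ny_{\alpha,n}C_n\Big\|\leq 4\Big\|\sum_nC_n^{\ast}C_n\Big\|^{1/2}\leq\frac{256}{R}.
\]
Summing over $\alpha$, we get
\[
\sum_{\alpha}\re(y_{\alpha}S_{\alpha})\geq\frac12-\sum_{n\geq 0}2^{-n-4}-\frac{256(d+1)}{R}=\frac14.
\]

Put $x_{\alpha}'=x_{\alpha}+\epsilon y_{\alpha}$. By Equation \ref{eqn:sign},
\[
\sum_{\alpha}\re(x_{\alpha}'S_{\alpha})\geq\frac{\epsilon}{4}-(d+1)\eta=\frac{\epsilon}{8}.
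\]
Thus, $4\sum_{\alpha}\|x_{\alpha}'\xi\|\geq\epsilon/8$ for every unit vector $\xi\in\cH$, and so $\sum_{\alpha}(x_{\alpha}')^2$ is invertible. Since $x_{\alpha}'$ is self-adjoint and $\|x_{\alpha}'-x_{\alpha}\|\leq 4\epsilon$, we conclude that $\RR(M(A))\leq d$.
\end{proof}

\section{Examples and Consequences}

\subsection{Sharpness}

The bounds in Theorems \ref{thm:main_tsr} and \ref{thm:main_rr} are equalities for $A=C(\I^d)$. They can also be attained when the ranks of $A$ itself are small. This illustrates Brown's point that the topological dimension is the right parameter here.

\begin{ex}\label{ex:sharp}
Let $n\geq d\geq 1$, and let $A$ be the algebra of sequences in $C(\I^d,M_{n+1})$ that converge to an element of the corner $C(\I^d,M_n\oplus 0)$. Then $\topdim(A)=d$, $\tsr(A)\leq 2$ and $\RR(A)\leq 1$, whereas
\[
\tsr(M(A))=\left\lfloor\frac{d}{2}\right\rfloor+1\qquad\text{and}\qquad\RR(M(A))=d.
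\]
\end{ex}
\begin{proof}
The spectrum consists of $X_n=\I^d$ and $X_{n+1}=\mathbb{N}\times\I^d$, so $\topdim(A)=d$. The algebra $A$ is an inductive limit of finite direct sums of copies of $C(\I^d,M_n)$ and $C(\I^d,M_{n+1})$. So its ranks are bounded as stated, by (1) and (3) of Subsection \ref{subsec:ranks}.

Now $M(A)$ consists of bounded sequences in $C(\I^d,M_{n+1})$. The constant sequence $1_n\oplus 0$ lies in $A$, so the off-diagonal corners of a multiplier tend to zero. Also, every bounded sequence in the last diagonal entry is a multiplier. Hence, this entry defines a surjective homomorphism
\[
M(A)\to\ell^{\infty}(C(\I^d))/c_0(C(\I^d)).
\]
If a column over $C(\I^d)$ is not a limit of unimodular columns, then neither is the corresponding constant sequence in this quotient. The same is true for columns with self-adjoint entries. So the ranks of $M(A)$ are at least those of $C(\I^d)$. The reverse inequalities are Theorems \ref{thm:main_tsr} and \ref{thm:main_rr}.
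\end{proof}

\subsection{CCR Algebras and their Coronas}

We end by collecting what our results say about an arbitrary separable CCR algebra of finite topological dimension.

\begin{cor}\label{cor:ccr}
Let $A$ be a separable CCR algebra with $d=\topdim(A)<\infty$.
\begin{enumerate}
\item The multiplier and corona algebras of $A$ and of $A\otimes\cK$ have real rank at most $d$.
\item $\tsr(M(A))$ is finite if and only if every irreducible representation of $A$ is finite dimensional. In that case, $M(A)$ and $M(A)/A$ have stable rank at most $\lfloor d/2\rfloor+1$.
\end{enumerate}
\end{cor}
\begin{proof}
The algebra $A\otimes\cK$ is CCR and has the same spectrum as $A$, so (1) follows from Theorem \ref{thm:main_rr}. If $\sigma$ is an infinite dimensional irreducible representation, then $\sigma(A)$ is the algebra of all compact operators on $H_{\sigma}$. So $B(H_{\sigma})$ is a quotient of $M(A)$, and $\tsr(M(A))=\infty$. The rest of (2) follows from Theorem \ref{thm:main_tsr}.
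\end{proof}

\end{document}
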